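\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\CH}{\mathbf{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cala}{\mathcal A}
\newcommand{\calc}{\mathcal C}
\newcommand{\calg}{\mathcal G}
\newcommand{\calh}{\mathcal H}
\newcommand{\calm}{\mathcal M}
\newcommand{\calo}{\mathcal O}
\newcommand{\calr}{\mathcal R}
\newcommand{\cals}{\mathcal S}
\newcommand{\calt}{\mathcal T}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
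\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The DT/PT wall and finiteness of walls]{The higher rank DT/PT wall and finiteness of Bridgeland walls on arbitrary threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every polarized smooth complex projective threefold, and for every class of positive rank, we show that the moduli of Gieseker semistable sheaves and of PT semistable objects are the Bridgeland moduli on the two sides of one wall. We describe the chamber structure outside a bounded part of the $(\beta,\alpha)$-plane. For $s>1/3$ the DT/PT wall is the only wall in a region $\beta<\beta_0$, and this range of $s$ is sharp. We also prove that every class, of any rank, has only finitely many walls away from $\alpha=0$. On Fano threefolds of Picard rank 1 the total number of walls is finite. On principally polarized abelian threefolds of Picard rank 1 it can be infinite.
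\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective threefold with an ample divisor $H$. The DT/PT correspondence compares virtual counts of ideal sheaves of curves on $X$ with virtual counts of stable pairs \cite{PT}. For Calabi--Yau threefolds it was established by Toda \cite{Tod10} and Bridgeland \cite{Bri11}, and Toda \cite{Tod20} extended it to sheaves whose rank and degree are coprime. In higher rank the role of stable pairs is played by the PT semistable objects of Bayer \cite{Bay09}, who also realized the correspondence as a wall-crossing between polynomial stability conditions.

Pandharipande and Thomas expected the wall to exist in the space of Bridgeland stability conditions. Jardim, Lo, Maciocia and Martinez \cite{JLMM} located it among the stability conditions $\sigma_{\beta,\alpha,s}$ of Bayer, Macr\`i and Toda \cite{BMT}: it is the hyperbola $\Theta_v$ on which the central charge of the class $v$ is real. Their Main Theorem 1 assumes that $X$ has Picard rank 1 and satisfies the generalized Bogomolov--Gieseker inequality, that $v$ has coprime rank and degree, and that $s>1/3$. They also compare PT semistability with Bridgeland semistability above $\Theta_v$ in \cite[Section 7]{JLMM}. Their Main Theorem 2 states, for the same threefolds, for positive rank and for $s\ge1/3$, that the region $\alpha>\alpha_0$ meets finitely many of those walls which destabilize Gieseker stable sheaves, PT stable objects or their duals.

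In this paper we remove the four assumptions from the wall-crossing theorem, and we extend it from a neighbourhood of $\Theta_v$ to the complement of a bounded set. We also prove finiteness for all walls and all classes, and we decide whether the restriction $\alpha>\alpha_0$ is needed.

More precisely, we form $\sigma_{\beta,\alpha,s}$ using the Chern character multiplied by a class $U$. If $X$ satisfies the generalized Bogomolov--Gieseker inequality we may take $U=1$, as in \cite{JLMM}. On \emph{any} threefold we may take $U=U_\kappa:=\td_X\cdot(1-\kappa H^2)$ with $\kappa\gg0$, by the inequality of Li, Liu, Perry and Zhao \cite{LLPZ}; see Proposition \ref{prop:admissible}. Gieseker stability has its usual meaning if $U=U_\kappa$, or if $X$ has Picard rank 1. Write $\calm_{\beta,\alpha,s}(v)$, $\calg(v)$ and $\calt(v)$ for the moduli of Bridgeland, Gieseker and PT semistable objects of class $v$, the last ones shifted so as to have positive rank. Let $\Theta_v^-$ and $\Theta_v^+$ be the left and right branches of $\Theta_v$, let $\beta_v$ be the abscissa of the last tilt wall on $\Theta_v^-$, and put
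\[ \xi(\beta,\alpha,s):=\beta+\lambda_{\beta,\alpha,s}(v), \]
where $\lambda_{\beta,\alpha,s}$ is the Bridgeland slope.

\begin{mthm}\label{mthm1}{\rm[\textbf{= Theorems \ref{thm:theta} and \ref{thm:global}}]}
Let $v$ be a class with $v_0>0$ and $\Delta(v)\ge0$, and let $s>0$.
\begin{enumerate}
\item Near each point $(\bar\beta,\bar\alpha)\in\Theta_v^-$ with $\bar\beta<\beta_v$, the moduli $\calm_{\beta,\alpha,s}(v)$ equals $\calg(v)$ below $\Theta_v^-$ and $\calt(v)$ above it. The wall-crossing is given by inclusions
\[ \calg(v)\ \subset\ \calm_{\bar\beta,\bar\alpha,s}(v)\ \supset\ \calt(v). \]
\item There are numbers $\xi_1<\dots<\xi_N$, independent of $s$, such that the following holds outside a bounded subset of the $(\beta,\alpha)$-plane. To the left of $\Theta_v^-$ the moduli is $\calg(v)$, and to the right of $\Theta_v^+$ there are no walls. Between the two branches the moduli depends only on the position of $\xi(\beta,\alpha,s)$ relative to the $\xi_i$, and it is $\calt(v)$ when $\xi>\xi_N$.
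\item If $s>1/3$, there is $\beta_0$ such that, for all $\beta<\beta_0$ and all $\alpha>0$, the moduli is $\calg(v)$ below $\Theta_v^-$ and $\calt(v)$ above it.
\end{enumerate}
\end{mthm}

Part (3) is false for every $s\le1/3$, already in rank 1 on $\PP^3$; see Section \ref{sec:example}. On S-equivalence classes, the inclusions in (1) induce the maps $\gamma$ and $\tau$ of \cite{JLMM}. We have not tried to make the constants in (2) and (3) explicit.

\begin{mthm}\label{mthm2}{\rm[\textbf{= Theorems \ref{thm:finite}, \ref{thm:fano} and \ref{thm:abelian}}]}
\begin{enumerate}
\item For every class $v$ and every $\epsilon>0$, there are finitely many actual walls for $v$ in the region $\{(\beta,\alpha,s):\alpha\ge\epsilon,\ s\alpha^2\ge\epsilon\}$.
\item Every class has finitely many actual walls in the whole $(\beta,\alpha,s)$-space if $X$ is a Fano threefold of Picard rank 1 and $U=1$. The same holds for arbitrary $X$ if $U=U_\kappa$ with $\kappa\gg0$.
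\item If $(X,H)$ is a principally polarized abelian threefold of Picard rank 1 and $U=1$, there is a class of positive rank which has infinitely many actual walls in the $(\beta,\alpha)$-plane for every $s>0$.
\end{enumerate}
\end{mthm}

Several earlier results are close to ours. Schmidt \cite{Sch} compared tilt walls with Bridgeland walls near $\Theta_v$. Jardim and Maciocia \cite{JM}, and Jardim, Maciocia and Martinez \cite{JMM}, studied the objects that remain semistable along unbounded paths, and \cite{JMM} proves finiteness of walls for certain classes at a fixed value of $\beta$. Xu \cite{Xu} detects the Gieseker semistability of a sheaf, in any dimension, by Bridgeland stability at large volume. The projectivity of moduli spaces in the DT/PT wall-crossing, which we do not discuss, is the subject of Pavel and Tajakka \cite{PaT}.

Our method starts from C.~Li's real reduction of stability conditions \cite{Li25}. The semistability of an object depends only on a real-rooted cubic polynomial, and walls become lines in a plane of such cubics. They can accumulate only at a cubic with a multiple root, and the large volume limit corresponds to a multiple root at infinity. The main new step is Theorem \ref{thm:cusp}, which says that walls do not accumulate when the multiple root lies in $\Q\cup\{\infty\}$.

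Section \ref{sec:background} collects the background, and Section \ref{sec:cubic} sets up stability with respect to a cubic. We cross $\Theta_v^-$ in Section \ref{sec:theta} and analyse the large volume limit in Section \ref{sec:cusp}. The proofs of the two main theorems are completed in Sections \ref{sec:dtpt} and \ref{sec:finite}.

\section{Background material}\label{sec:background}

\subsection{Notation}

Write $\td_X=e^{-K_X/2}(1+\Gamma)$, where $\Gamma=(2c_2(X)-K_X^2)/24$, and put $\kappa_X=\Gamma H/H^3$. The class $U$ is either $1$ or $U_\kappa=\td_X\cdot(1-\kappa H^2)$ for a rational number $\kappa\ge\kappa_X$. We denote the ordinary Chern character by $\CH$ and set
\[ \ch_i^\beta(E):=H^{3-i}\cdot\big(e^{-\beta H}\,\CH(E)\,U\big)_i,\qquad \ch_i:=\ch_i^0. \]
The \emph{class} of $E\in D^b(X)$ is $[E]=(\ch_0(E),\dots,\ch_3(E))$. Classes form a lattice in $\Q^4$. For a class $v=(v_0,\dots,v_3)$ we put $\mu(v)=v_1/v_0$ and $\Delta(v)=v_1^2-2v_0v_2$.

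\subsection{Gieseker and PT stability}

A torsion-free sheaf is \emph{Gieseker (semi)stable} if the vector $(\ch_1,\ch_2,\ch_3)/\ch_0$ of each nonzero proper subsheaf is lexicographically smaller than (or equal to) its own. Omitting $\ch_3$ defines \emph{2-Gieseker semistability}. By Riemann--Roch, this order is the order of reduced Hilbert polynomials when $U=U_\kappa$ or when $X$ has Picard rank 1.

PT stability \cite{Bay09} is the polynomial stability on $\cala^p=\langle\coh^{\ge2}(X)[1],\coh^{\le1}(X)\rangle$ with central charge $\sum_i\rho_im^i\ch_{3-i}$, where $\phi(-\rho_2)>\phi(\rho_0)>\phi(-\rho_3)>\phi(\rho_1)$. The twist by $U$ is allowed in Bayer's definition, and has no effect in Picard rank 1. Explicitly, objects of nonzero rank are ordered lexicographically by $(\ch_1,\ch_2,-\ch_3)/\ch_0$. Objects of dimension 0 or 2 have larger phase than all of these, and objects of dimension 1 have smaller phase.

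For $v_0>0$, let $\calg(v)$ consist of the Gieseker semistable sheaves of class $v$, and let $\calt(v)$ consist of the objects $E$ of class $v$ such that $E[1]\in\cala^p$ is PT semistable.

\subsection{Bridgeland stability conditions on threefolds}

Let $\coh^\beta(X)$ be the tilt of $\coh(X)$ at the slope $\mu=\beta$. It carries the tilt slope
\[ \nu_{\beta,\alpha}=\frac{\ch_2^\beta-\frac{\alpha^2}2\ch_0}{\ch_1^\beta},\qquad\alpha>0, \]
and $\cala^{\beta,\alpha}$ is the tilt of $\coh^\beta(X)$ at $\nu_{\beta,\alpha}=0$. For $U=U_\kappa$ these are the ordinary notions for the parameters
\begin{equation}\label{eq:reparam}
B=K_X/2+\beta H,\qquad \alpha'^2=\alpha^2+2(\kappa-\kappa_X).
\end{equation}
We put
\[ Z_{\beta,\alpha,s}=-\ch_3^\beta+\big(s+\tfrac16\big)\alpha^2\ch_1^\beta+i\big(\ch_2^\beta-\tfrac{\alpha^2}2\ch_0\big),\qquad \lambda_{\beta,\alpha,s}=-\frac{\operatorname{Re}Z_{\beta,\alpha,s}}{\operatorname{Im}Z_{\beta,\alpha,s}}, \]
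and $\sigma_{\beta,\alpha,s}=(\cala^{\beta,\alpha},Z_{\beta,\alpha,s})$. The curve $\Theta_v$ is defined by $\operatorname{Im}Z_{\beta,\alpha,s}(v)=0$, and $\Theta^-_v$, $\Theta_v^+$ are its parts with $\beta<\mu(v)$, $\beta>\mu(v)$. We use the following standard facts \cite{BMT,BMS}; for (T3) see also \cite[Section 14]{Bri08}, \cite{Sch} and \cite[Section 5]{JM}.

\begin{itemize}
\item[(T1)] A $\nu_{\beta,\alpha}$-semistable object of finite slope $\nu$ has a filtration with stable factors of slope $\nu$. It is semistable of slope $0$ at the point $(\beta+\nu,\sqrt{\alpha^2+\nu^2})$.
\item[(T2)] We have $E[1]\in\cala^{\beta,\alpha}$ and $\operatorname{Im}Z_{\beta,\alpha,s}(E)=0$ if and only if there is a triangle $E^0\to E\to E^1[-1]$, where $E^0$ is zero or $\nu_{\beta,\alpha}$-semistable of slope $0$, and $E^1$ is a sheaf of finite length.
\item[(T3)] Let $v_0>0$ and $\Delta(v)\ge0$. The tilt walls for $(v_0,v_1,v_2)$ in $\beta<\mu(v)$ are nested semicircles with tops on $\Theta_v^-$, and there is a largest one if there are any. In the part of $\beta<\mu(v)$ outside all of them, the tilt semistable objects with $\ch_{\le2}=(v_0,v_1,v_2)$ are exactly the 2-Gieseker semistable sheaves.
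\end{itemize}
We let $\beta_v$ be the abscissa of the top of the largest wall in (T3), and $\beta_v=\mu(v)$ if there is no wall.

\begin{definition}
The class $U$ is \emph{admissible} if $\ch_3^\beta(E)\le\frac{\alpha^2}6\ch_1^\beta(E)$ for all $(\beta,\alpha)$ and all $\nu_{\beta,\alpha}$-semistable objects $E$ of slope $0$.
\end{definition}

The class $U=1$ is admissible on Fano threefolds of Picard rank 1 \cite{Li19} and on abelian threefolds \cite{BMS}. The next statement reformulates the inequality of \cite{LLPZ}, which builds on \cite{Li26,CF}. Rekuski \cite{Rek} proved an asymptotic version of that inequality, and he absorbs the term involving $\Gamma$ in the same way as we do below.

\begin{proposition}\label{prop:admissible}
For every $(X,H)$, the class $U_\kappa$ is admissible for all $\kappa\gg0$.
\end{proposition}

\begin{proof}
Let $E$ be semistable of slope $0$, and use the parameters \eqref{eq:reparam}. By \cite[Theorem 1.1]{LLPZ} there is $C=C(X,H)$ such that $\CH_3^B(E)\le(\alpha'^2/6+C)H^2\CH_1^B(E)$. By \cite[Theorem 3.5]{BMS} there is $C_H$ such that
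\[ H\,\CH_1^B(E)^2+C_H\big(H^2\CH_1^B(E)\big)^2\ge2\,\CH_0(E)\,H\CH_2^B(E)\ge0. \]
The Hodge index theorem now gives $|\Gamma\cdot\CH_1^B(E)|\le C'H^2\CH_1^B(E)$ with $C'=C'(X,H)$. Therefore
\[ \ch_3^\beta(E)=\CH_3^B(E)+(\Gamma-\kappa H^2)\CH_1^B(E)\le\Big(\frac{\alpha^2}6+\frac{\kappa-\kappa_X}3+C+C'-\kappa\Big)\ch_1^\beta(E), \]
and the claim follows.
\end{proof}

\emph{From now on $U$ is admissible.} Let $V$ be the space of real polynomials in $x$ of degree at most 3. We regard a class $v$ as a linear form on $V$ by setting $\pr v{x^i}=i!\,v_i$. Thus $\pr E{(x-\beta)^i}=i!\ch_i^\beta(E)$. We write $v^\perp\subset V$ for the kernel of $v$. A pair $(P,Q)$ is \emph{standard} if $Q=(x-\beta)^2-\alpha^2$ for some $\beta$ and $\alpha>0$, and $P$ is a monic cubic with $P(\beta-\alpha)>0>P(\beta+\alpha)$.

\begin{theorem}[\cite{BMS,BMSZ}]\label{thm:bms}
For each standard pair, the central charge $-\pr{\cdot}P+i\pr{\cdot}Q$ on $\cala^{\beta,\alpha}$ defines a Bridgeland stability condition with the support property. It depends continuously on $(P,Q)$.
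\end{theorem}

For $U=1$ this is \cite[Theorem 8.2 and Proposition 8.10]{BMS}. Indeed, modulo $Q$ we can write $P=y^3-3by^2-6ay$ with $y=x-\beta$, and our condition becomes their condition $a>\alpha^2/6+|b|\alpha/2$. For $U=U_\kappa$ it is the form of that theorem with the correction cycle $\frac13(2\kappa+\kappa_X)H^2-\Gamma$; see \cite[Section 2]{BMSZ} and \cite[Section 10]{LM}. Up to rescaling the two axes, $\sigma_{\beta,\alpha,s}$ is given by
\begin{equation}\label{eq:PQ}
P=y^3-(6s+1)\alpha^2y,\qquad Q=y^2-\alpha^2,\qquad y=x-\beta.
\end{equation}

We let $\calm_{\beta,\alpha,s}(v)$ consist of the $\sigma_{\beta,\alpha,s}$-semistable objects of class $v$, taken up to even shifts. Each equality of moduli in this paper is an equality of sets of objects, and it also matches the stable objects. It identifies the moduli stacks, since these are defined by fibrewise conditions.

If $u$ is not proportional to $v$, the \emph{numerical wall} $W(u,v)$ is the locus where $Z_{\beta,\alpha,s}(u)$ and $Z_{\beta,\alpha,s}(v)$ are linearly dependent over $\R$. It is \emph{actual} at a point if some semistable object of class $v$ has there a semistable subobject of class $u$ and of the same phase. The actual walls in a region are those which are actual at some point of it.

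\section{Stability with respect to a cubic}\label{sec:cubic}

The point of view of this section, including the sign condition in Proposition \ref{prop:basic}(2), is due to C.~Li \cite{Li25}. We prove what we need.

Let $\calr\subset V$ be the open set of nonzero polynomials with three distinct roots in $\R\cup\{\infty\}$, where a polynomial of degree $3-k$ has a root of multiplicity $k$ at infinity. Let $\calr^+\subset\calr$ consist of those which are positive for $x\gg0$. We list the roots of $f\in\calr^+$ as $-\infty\le t_1<t_2<t_3<\infty$. Let $\delta_t\in V^*$ be evaluation at $t\in\R$, and let $\delta_{-\infty}=\lim_{t\to-\infty}\delta_t/|t|^3$, which is minus the coefficient of $x^3$. For $f\in\calr^+$ define
\[ C_f=\{a_1\delta_{t_1}-a_2\delta_{t_2}+a_3\delta_{t_3}:a_i\ge0\},\qquad C_{-f}=-C_f. \]

Call $(f,g)$ \emph{good} if $f\in\calr$ and $g\in V$ is positive on $C_f\setminus\{0\}$. The good pairs are exactly the $\mathrm{GL}_2^+(\R)$-translates of standard pairs. To see this, note that both properties are preserved by the moves $(f,g)\mapsto(af,bg+cf)$ with $ab>0$. So we may assume that $f$ is a monic cubic and $\deg g\le2$, or that $f$ is a monic quadratic. In these two cases each property says that $(f,g)$, respectively $(-g,f)$, is standard after a positive rescaling of $g$.

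By Theorem \ref{thm:bms}, a good pair therefore gives a stability condition $\sigma_{f,g}$ with central charge $-\pr\cdot f+i\pr\cdot g$. It is well defined up to an even shift, and it varies continuously with $(f,g)$.

\begin{definition}
Let $f\in\calr$. An object is \emph{$f$-(semi)stable} if it is $\sigma_{f,g}$-(semi)stable of phase $1/2$ modulo $2$ for some good pair $(f,g)$. We denote by $J(v,f)$ the set of classes of Jordan--H\"older factors of $f$-semistable objects of class $v$.
\end{definition}

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item These notions do not depend on $g$.
\item The class of an $f$-semistable object lies in $C_f\setminus\{0\}$. Hence $J(v,f)\subset C_f\cap(v-C_f)$.
\item For fixed $E$, stability is an open condition and semistability is a closed condition on $f\in\calr\cap[E]^\perp$.
\item Let $Y\subset\calr\cap v^\perp$ be connected. Suppose that, for each $f\in Y$, all elements of $J(v,f)$ vanish on $Y$. Then the $f$-semistable objects of class $v$, and their Jordan--H\"older factors, are independent of $f\in Y$.
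\end{enumerate}
\end{proposition}

\begin{proof}
In a continuous family of stability conditions with the support property, stability is open, semistability is closed, and phases vary continuously.

Fix $f$. The admissible choices of $g$ form a convex set, in which the locus where $E$ is semistable of phase $1/2$ is closed. At a point of this locus the Jordan--H\"older factors of $E$ vanish on $f$. For nearby $g$ they are therefore still stable of phase $1/2$. Thus the locus is also open, and the factors are locally constant on it. This proves (1), and (3) follows. It also shows that $\pr Eg>0$ for every $g$ which is positive on $C_f\setminus\{0\}$, which gives (2) by duality of cones. The same open and closed argument, applied along $Y$, proves (4).
\end{proof}

By (2), if $u\in J(v,f)$ and $g$ is nonnegative on $C_f$, then
\begin{equation}\label{eq:squeeze}
0\le\pr ug\le\pr vg.
\end{equation}
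Also, $C_f\cap(v-C_f)$ is bounded, locally uniformly in $f$. So the union of the $J(v,f)$ over a compact subset of $\calr$ is finite.

To return to $\sigma_{\beta,\alpha,s}$, take $P,Q$ as in \eqref{eq:PQ} and put
\begin{equation}\label{eq:f}
f_{\beta,\alpha,s}:=\pr vQP-\pr vPQ\ \in v^\perp.
\end{equation}
If $Z_{\beta,\alpha,s}(v)=0$, there are no semistable objects of class $v$. Otherwise $f_{\beta,\alpha,s}$ forms a good pair with $g=\pr vPP+\pr vQQ$, and $\pr vg>0$. Hence \emph{$\calm_{\beta,\alpha,s}(v)$ consists of the $f_{\beta,\alpha,s}$-semistable objects of class $v$.}

We will also need the usual local description of a wall-crossing.

\begin{lemma}\label{lem:local}
Let $(f_0,g)$ be good with $f_0\in v^\perp$, and let $\calc$ be the abelian category of $\sigma_{f_0,g}$-semistable objects of phase $1/2$. For $f\in v^\perp$ close to $f_0$, the $f$-(semi)stable objects of class $v$ are, up to even shifts, the $E\in\calc$ of class $v$ such that $\pr Ff<0$ (respectively $\le0$) for all nonzero proper subobjects $F\subset E$ in $\calc$.
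\end{lemma}

\begin{proof}
For $f$ in a small ball the central charges of the $\sigma_{f,g}$ have the same imaginary part, so they have a common heart \cite{Bay19}. They also satisfy the support property with a common constant $C$. Let $E$ be an object of class $v$ in this heart, and let $\{f',f''\}=\{f,f_0\}$. Suppose that $E$ is $f''$-semistable and that $F\subset E$ is $\sigma_{f',g}$-semistable with $\pr F{f'}\ge0$. Since $\pr F{f''}\le0$, we have
\[ \|[F]\|\le C\big(\pr Fg+\pr F{f'}\big)\le C\big(\pr vg+\|f-f_0\|\,\|[F]\|\big). \]
For $f$ close to $f_0$, the class $[F]$ thus lies in a fixed finite set. As $|\pr F{f_0}|\le\|f-f_0\|\,\|[F]\|$, we get $\pr F{f_0}=0$ once $f$ is close enough. Apply this to the first Harder--Narasimhan factor, or to a Jordan--H\"older subobject, of $E$. It shows that $f$-semistable objects lie in $\calc$, and that the $f$-(semi)stability of $E\in\calc$ can be tested on subobjects in $\calc$.
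\end{proof}

\section{Stability along the $\Theta$ curve}\label{sec:theta}

Let $v_0>0$ and $\Delta(v)\ge0$. Fix $s>0$ and a point $(\bar\beta,\bar\alpha)\in\Theta_v^-$ with $\bar\beta<\beta_v$. Let $\calc$ be the category of the objects $E$ described in (T2) at this point. Its nonzero objects are the $\bar Q$-semistable objects, up to even shifts, where $\bar Q=(x-\bar\beta)^2-\bar\alpha^2$. Let $\cals$ consist of the zero sheaf and the 2-Gieseker semistable sheaves whose $\ch_{\le2}$ is proportional to $(v_0,v_1,v_2)$.

\begin{lemma}\label{lem:C}
A triangle $F\to E\to G$ with $[E]=v$ is a short exact sequence in $\calc$ if and only if both $F$ and $G$ are concentrated in degrees $0$ and $1$, with $\calh^0$ in $\cals$ and $\calh^1$ of finite length.
\end{lemma}

\begin{proof}
Suppose that $F,G\in\calc$, and use the notation of (T2). Then $F^0\oplus G^0$ is tilt semistable with $\ch_{\le2}=(v_0,v_1,v_2)$. By (T3) it is a 2-Gieseker semistable sheaf, so both summands lie in $\cals$. For the converse, apply (T3) to the 2-Gieseker semistable sheaf $\calh^0(F)\oplus\calh^0(G)$. It is tilt semistable of slope $0$, and hence so are its nonzero summands.
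\end{proof}

\begin{theorem}\label{thm:theta}
Both $\calg(v)$ and $\calt(v)$ are contained in $\calm_{\bar\beta,\bar\alpha,s}(v)$. For $(\beta,\alpha)$ near $(\bar\beta,\bar\alpha)$, we have $\calm_{\beta,\alpha,s}(v)=\calg(v)$ below $\Theta_v^-$, and $\calm_{\beta,\alpha,s}(v)=\calt(v)$ above $\Theta_v^-$.
\end{theorem}

\begin{proof}
Since $\ch_1^{\bar\beta}(v)>0$, no odd shift of an object of $\calc$ has class $v$. So $\calm_{\bar\beta,\bar\alpha,s}(v)$ consists of the objects of class $v$ in $\calc$. It contains $\calg(v)$, by Lemma \ref{lem:C} with $F=0$. Now let $E\in\calt(v)$. The sheaf $\calh^0(E)$ is torsion-free, because $E[1]$ has no 2-dimensional subobject. The subobject $\calh^0(E)[1]$ would destabilize if $\calh^1(E)$ had dimension 1. Finally, the shifts of the saturated subsheaves of $\calh^0(E)$ are subobjects, so $\calh^0(E)\in\cals$. Thus $E\in\calc$.

If $\calc$ has no object of class $v$, there is nothing more to prove, since the absence of semistable objects of class $v$ is an open condition. Otherwise $f_{\bar\beta,\bar\alpha,s}$ is a positive multiple of $\bar Q$, and Lemma \ref{lem:local} applies. Let $E\in\calc$ have class $v$, and let $F\subset E$ in $\calc$. By Lemma \ref{lem:C},
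\[ [F]=\frac{\ch_0(F)}{v_0}\,v+(0,0,0,n(F)),\qquad\text{where } n(F):=\ch_3(F)-\frac{\ch_0(F)}{v_0}v_3. \]
Hence $\pr F{f_{\beta,\alpha,s}}=6\,n(F)\pr vQ$, and $\pr vQ$ is positive below $\Theta_v^-$ and negative above it.

\emph{Below the wall.} Here $E$ is semistable if and only if $n(F)\le0$ for all $F\subset E$. Taking $F=\calh^0(E)$ shows that a semistable $E$ is a sheaf. Its saturated subsheaves in $\cals$ have quotients in $\cals$, so they are subobjects in $\calc$. Therefore $E$ is Gieseker semistable. Conversely, let $E\in\calg(v)$ and $F\subset E$ in $\calc$. Then $\calh^0(F)$ is a subsheaf of $E$ lying in $\cals$, so
\[ n(F)=n(\calh^0(F))-\operatorname{length}\calh^1(F)\le0. \]
The same argument with strict inequalities matches the stable objects.

\emph{Above the wall.} Here $E$ is (semi)stable if and only if $n(F)>0$ (respectively $\ge0$) for all nonzero proper $F\subset E$. Short exact sequences in $\calc$ with middle term $E$ shift to short exact sequences in $\cala^p$, and for them this condition is exactly the PT inequality. It remains to show that an exact sequence $0\to F[1]\to E[1]\to G[1]\to0$ in $\cala^p$ comes from $\calc$ whenever the PT phase of $F[1]$ is at least that of $E[1]$. Consider
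\[ 0\to\calh^0(F)\to\calh^0(E)\to\calh^0(G)\to\calh^1(F)\to\calh^1(E)\to\calh^1(G)\to0. \]
If $\calh^0(F)=0$, the assumption on the phase forces $\dim\calh^1(F)=0$. If $\calh^0(F)\ne0$, then $F$ and $\calh^0(F)$ have the same $\ch_0$ and $\ch_1$, while $\ch_2(F)=\ch_2(\calh^0(F))-\ch_2(\calh^1(F))$. As $\calh^0(E)\in\cals$, the assumption forces $\calh^0(F)\in\cals$ and $\ch_2(\calh^1(F))=0$. In either case $\calh^1(F)$ and $\calh^1(G)$ have finite length. The torsion of $\calh^0(E)/\calh^0(F)$ also has finite length, since otherwise the saturation of $\calh^0(F)$ would destabilize $\calh^0(E)$. Hence $\calh^0(G)$, which lies in $\coh^{\ge2}(X)$, is torsion-free and belongs to $\cals$. Lemma \ref{lem:C} finishes the proof.
\end{proof}

For $E\in\calg(v)$, let $E'\subset E^{**}$ be the largest subsheaf containing $E$ such that $Z_E=E'/E$ has finite length. By Lemma \ref{lem:C}, the triangles $Z_E[-1]\to E\to E'$ and, for $E\in\calt(v)$, $\calh^0(E)\to E\to\calh^1(E)[-1]$ are exact sequences in $\calc$. So the induced maps to S-equivalence classes on the wall are
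\[ \gamma(E)=\big[E'\oplus Z_E[-1]\big],\qquad\tau(E)=\big[\calh^0(E)\oplus\calh^1(E)[-1]\big], \]
which agree with those of \cite{JLMM} up to a shift.

\section{Stability at large volume}\label{sec:cusp}

The goal of this section is the following result.

\begin{theorem}\label{thm:cusp}
Let $v$ be any class, and let $f_*\in V\setminus\{0\}$ have a multiple root in $\Q\cup\{\infty\}$. Then $f_*$ has a neighbourhood $Y$ such that $\bigcup_{f\in Y\cap\calr}J(v,f)$ is finite.
\end{theorem}

\subsection{Normalization}

The proof uses only the formal properties in Section \ref{sec:cubic} and the fact that classes form a lattice in $\Q^4$. We may therefore change coordinates on $V$ in any way that preserves $\calr$, the cones $C_f$ and the rational structure. When $f$ has finite roots, $C_f$ is spanned by the forms $f'(t_i)\delta_{t_i}$. It follows that we may use the action $f\mapsto(cx+d)^3f\big(\frac{ax+b}{cx+d}\big)$ of $\mathrm{SL}_2(\Q)$, which multiplies each $f'(t_i)g(t_i)$ by a positive number. We may also use the reflection $x\mapsto-x$, provided that we replace $f$ by $-f(-x)$. Shifting objects by one gives $J(-v,-f)=-J(v,f)$.

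In particular we may move the multiple root of $f_*$ to infinity, so that $\deg f_*\le1$. If $v$ is a multiple of $\delta_{-\infty}$ and $J(v,f)\neq\emptyset$, then $v$ spans an extremal ray of $C_f$. In that case $J(v,f)$ lies in the finite set of classes $\theta v$ with $0<\theta\le1$, and the theorem holds. We exclude this case from now on.

Let $j\le2$ be the first index with $v_j\ne0$. After a change of sign, a rational translation of $x$ and a rescaling of all classes, we assume throughout this section that
\[ v_j>0,\qquad v_{j+1}=0,\qquad\text{all classes lie in }\Z^4. \]
If $j=0$, every element of $v^\perp$ near $x$ is a positive multiple of
\begin{equation}\label{eq:fpq}
f_{p,q}=x+p\Big(x^2-\frac{2v_2}{v_0}\Big)+q\Big(x^3-\frac{6v_3}{v_0}\Big)
\end{equation}
with $(p,q)$ small. Put $D_\epsilon=\{(p,q):q\le0,\ 0<p^2+q^2\le\epsilon^2\}$.

\subsection{Consequences of integrality}

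\begin{lemma}\label{lem:easy}
\begin{enumerate}
\item Let $j=0$, let $\epsilon$ be small, and let $f=f_{p,q}$ with $(p,q)\in D_\epsilon$. Then $f\in\calr$, and $u_1=0$ for all $u\in J(v,f)$.
\item Let $j=1$ and $f=x^2-R^2$ with $R>v_1$. Then $u_0=0$ for all $u\in J(v,f)$.
\item Let $j=2$, and let $f\in\calr^+$ be a cubic whose roots are more than $4v_2$ apart. Then every $u\in J(v,f)$ is proportional to $v$.
\end{enumerate}
In all three cases $J(v,-f)=\emptyset$.
\end{lemma}

\begin{proof}
(1) The polynomial $f$ has a root $t$ near $0$, at which it is increasing, and no other root in $[-M,M]$. Here $t\to0$, and we may let $M\to\infty$, as $\epsilon\to0$. If $q<0$, there is one more root on each side of this interval. If $q=0$, there is one more finite root. So $f\in\calr$, and on polynomials of degree at most 2 the cone $C_f$ is spanned by $\delta_t$ and the forms $-\delta_{t'}$, where $t'$ runs over the other finite roots. Thus \eqref{eq:squeeze} applies to $g=(x-a)(b-x)$ whenever $-M\le a\le t\le b\le M$. The choices $(a,b)=(-1,1),(-1,2),(-2,1)$ bound $u_0,u_1,u_2$ independently of $\epsilon$. For $(a,b)=(t,M)$ and $(a,b)=(-M,t)$, the polynomial $g/M$ tends to $x$ and to $-x$. Hence $|u_1|<1$ for small $\epsilon$.

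(2) Apply \eqref{eq:squeeze} to $x+R$ and $x-R$. This gives $2R|u_0|\le v_1$.

(3) By \eqref{eq:squeeze}, we have $0\le ab\,u_0-(a+b)u_1+2u_2\le2v_2$ for all $a\in[t_1,t_2]$ and $b\in[t_2,t_3]$. Comparing the four corners gives $|u_0|(t_2-t_1)(t_3-t_2)\le4v_2$, so $u_0=0$. It then gives $|u_1|(t_3-t_2)\le2v_2$, so $u_1=0$. Thus $u$ and $v$ both vanish on $1$, $x$ and $f$.

For the last claim, each case supplies a polynomial which is nonnegative on $C_f$ and positive on $v$, namely $M^2-x^2$, $x+R$ and $(x-t_2)^2$.
\end{proof}

\subsection{Two large roots on the same side}

When two roots go to infinity on the same side, they may come arbitrarily close to each other, and \eqref{eq:squeeze} no longer suffices. We deform the cubic and follow a suitable Jordan--H\"older factor, in the spirit of \cite[Section 5]{BMS}.

\begin{lemma}\label{lem:select}
Let $K\subset\calr^+$ be a convex set of polynomials whose three roots range in three disjoint compact intervals $I_1<I_2<I_3$ of $[-\infty,\infty)$. Let $\Sigma$ be a set of classes with the following property: for $\psi\in K$, each $\psi$-semistable object with class in $\Sigma$ has a Jordan--H\"older factor with class in $\Sigma$. If such an object exists for some $\psi\in K$, then there is an object $G$ of class $w\in\Sigma$ such that $K\cap w^\perp$ is nonempty and $G$ is $\psi$-stable for every $\psi\in K\cap w^\perp$.
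\end{lemma}

\begin{proof}
Choose $I_1<a<I_2<b<I_3<c$ and put $e=(x-a)(x-b)(c-x)$. By compactness there is $\eta>0$ such that $\pr we\ge\eta\|w\|$ for all $w\in C_\psi$ and $\psi\in K$. So among the objects with class in $\Sigma$ that are semistable somewhere on $K$, we can choose $G$ with $\pr Ge$ minimal. By minimality, $G$ is stable at each point of $K$ where it is semistable. By Proposition \ref{prop:basic}(3), these points form an open and closed subset of the convex set $K\cap w^\perp$.
\end{proof}

\begin{proposition}\label{prop:horn}
There is $T_0$ with the following property. If $f\in\calr$ has degree 3 and its middle root satisfies $|t_2|\ge T_0$, then every element of $J(v,f)$ is proportional to $v$.
\end{proposition}

\begin{proof}
By reflection it suffices to treat $t_2=-T\ll0$. The cubic $(x+T)(x+S)(x-t)$ lies in $v^\perp$ when $t$ equals
\[ \varphi(T,S):=\frac{6v_3+2(T+S)v_2+TSv_1}{2v_2+(T+S)v_1+TSv_0}. \]
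As $T,S\to\infty$, this tends to $0$ if $j=0$, and to $+\infty$ otherwise. So we can fix an integer $L\ge2$ such that, for all $T,S\ge L$,
\begin{equation}\label{eq:L}
0<\pr v{(x+T)(x+S)}<(v_0+1)(T-1)(S-1),\qquad\varphi(T,S)>-\frac1{v_0+1}.
\end{equation}
Let $T>L$, and put
\[ h=(x+T)(x+L),\qquad\rho=\varphi(T,L),\qquad g=(x-\rho)h\in v^\perp. \]
We may assume that $f\in v^\perp$, so its roots are $t_1=-S<-T$, $t_2=-T$ and $t_3=\varphi(T,S)>-1$. If $f$ is monic, then $h$ is nonnegative on $C_f$ and positive on $v$, so $J(v,-f)=\emptyset$. We therefore take $f$ monic. The main point is the following.

\smallskip
\noindent\textbf{Claim.} \emph{If $T$ is large, independently of $S$, then $\pr ug=0$ for all $u\in J(v,f)$.}
\smallskip

Suppose not. The factors of an object of class $v$ add up to $v$, so some $f$-stable factor $F$, of class $u$, has $\pr ug>0$. Write $v$ and $u$ as elements of $C_f$, with coefficients $a_i$ and $b_i\le a_i$. Since $g(t_1)<0=g(t_2)$, we have $b_3>0$ and $g(t_3)>0$. In particular $t_3>\rho$. Putting $\theta=b_3/a_3>0$, we can write
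\[ u=\theta v-c\,\delta_{t_1}+c'\delta_{t_2}, \]
and pairing with $g$ shows that $c>0$. As $\pr v{x+T}\ge0$, it follows that $\pr u{x+T}>0$.

Put $\psi_r=(x+T)(x-r)$, and let $r_0$ be the solution of $\pr u{\psi_{r_0}}=0$. Since $\pr u{\psi_{t_3}}\ge0$, we have $r_0\ge t_3$. Moreover $\theta\pr v{\psi_{r_0}}=c\,\psi_{r_0}(t_1)>0$. We deduce that
\begin{equation}\label{eq:left}
\pr v{\psi_r}>0\quad\text{and}\quad(g-f)(r)>0\qquad\text{for all }r\in[t_3,r_0].
\end{equation}
The first inequality holds because $\pr v{\psi_r}$ is nonincreasing in $r$. For the second, note that $g-f$ has degree at most 2, vanishes at $-T$, and is positive at $t_3$. If it vanished at some $r\in[t_3,r_0]$, it would be a nonzero multiple of $\psi_r$, although it lies in $v^\perp$.

\smallskip
\noindent\textbf{Step 1: moving the first root to $-\infty$.}
Let $K$ be the triangle with vertices $f,\psi_{t_3},\psi_{r_0}$, with the vertex $f$ removed. The roots of its elements lie in $[-\infty,t_1]$, $\{-T\}$ and $[t_3,r_0]$. So $h$ and $\psi_{t_3}$ are nonnegative on $C_\psi$ for all $\psi\in K$. Let $\Sigma$ consist of the classes $w$ such that $\pr wh\le\pr vh$ and the pair $(\pr wf,\pr wg)$ is lexicographically positive. The first condition passes to all Jordan--H\"older factors, and the second passes to at least one. We have $u\in\Sigma$, and $F$ is stable at the points of the segment $[f,\psi_{r_0}]$ close to $f$. Thus Lemma \ref{lem:select} gives an object $G$ of class $w\in\Sigma$.

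Some point of $K\cap w^\perp$ has the form $(1-\eta)f+\eta\psi_{r'}$ with $\eta>0$ and $r'\in[t_3,r_0]$. Since $\pr wf\ge0$, we get $\pr w{\psi_{r'}}\le0\le\pr w{\psi_{t_3}}$. Hence $\pr w{\psi_r}=0$ for some $r\in[t_3,r_0]$, and $G$ is $\psi_r$-stable. By \eqref{eq:left}, the polynomial $g-f$ is nonnegative on $C_{\psi_r}$. So $\pr wg\ge\pr wf$, and therefore $\pr wg>0$.

\smallskip
\noindent\textbf{Step 2: moving the second root to $-L$.}
Now let $K$ be the convex set of quadratics $\psi=(x-r_2)(x-r_3)$ with
\[ -T\le r_2\le-L,\qquad\rho\le r_3\le r_0,\qquad\pr v\psi>0. \]
Again $h$ is nonnegative on their cones. Let $\Sigma$ now be given by $\pr wh\le\pr vh$ and $\pr wg>0$. By Step 1 and \eqref{eq:left}, Lemma \ref{lem:select} applies, and gives a new object of class $w\in\Sigma$. At each point $\psi\in K\cap w^\perp$ we can write $w=c_1\delta_{-\infty}-c_2\delta_{r_2}+c_3\delta_{r_3}$ with $c_i\ge0$. Since $g(r_2)\ge0$ and
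\[ 0<\pr wg=-c_1-c_2\,g(r_2)+c_3\,g(r_3), \]
we have $c_3>0$ and $r_3>\rho$. Also $c_3(T-1)(L-1)\le\pr wh\le\pr vh$, so $c_3<v_0+1$ by \eqref{eq:L}. Integrality now gives
\begin{equation}\label{eq:gap}
w_1v_0-w_0v_1\ge0.
\end{equation}
Indeed, if $j=0$, then $w_1=c_3r_3-c_2r_2\ge c_3\rho>-1$ by \eqref{eq:L}, so $w_1\ge0$. If $j=1$, then $w_0\le c_3<1$, so $w_0\le0$. If $j=2$, the left side is zero.

Fix $\psi\in K\cap w^\perp$, and consider $\psi+\eta(w_1-w_0x)\in w^\perp$ for $\eta\ge0$. The function $w_1-w_0x=c_3(r_3-x)+c_2(x-r_2)$ is nonnegative on $[r_2,r_3]$ and positive at $-L$. So, as $\eta$ grows, the two roots move towards each other, until the left one reaches $-L$ or the right one reaches $\rho$. By \eqref{eq:gap}, the pairing with $v$ stays positive, so the path stays in $K$ up to that moment. The right root cannot reach $\rho$, as we saw above. We may therefore assume that $r_2=-L$.

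Then $m:=\pr w{x+L}=c_3(r_3+L)$ is a positive integer, and $mr_3=\pr w{x(x+L)}$ is an integer. Moreover
\[ m=\frac{\pr wh}{r_3+T}\le\frac{\pr vh}{T-1}\longrightarrow m_0:=\pr v{x+L}\in\Z\qquad(T\to\infty). \]
Thus $1\le m\le m_0$ for large $T$. If $j=2$, this is absurd, since $m_0=0$. If $j\le1$, put $\rho_\infty=\pr v{x(x+L)}/m_0$. The condition $\pr v\psi>0$ says that $r_3<\rho_\infty$. Both numbers are rational with denominator at most $m_0$, so
\[ \rho<r_3\le\rho_\infty-1/m_0^2. \]
But $\rho=\varphi(T,L)\to\rho_\infty$ as $T\to\infty$. This contradiction proves the Claim.

\smallskip
\noindent\textbf{Step 3: conclusion.}
Fix a large $T$. The polynomials $f$ and $g$ span the elements of $v^\perp$ that vanish at $-T$. By the Claim and Proposition \ref{prop:basic}(4), the semistable objects and their Jordan--H\"older factors do not change as $S$ varies in $(T,\infty)$. If $j=2$, we take $S$ large and apply Lemma \ref{lem:easy}(3).

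If $j\le1$, then $f/S$ converges, as $S\to\infty$, to a quadratic $\psi\in v^\perp$ with root $-T$. For large $T$, a positive multiple of $\psi$ is covered by Lemma \ref{lem:easy}(1) or (2). The factors are $\psi$-semistable, so each $u\in J(v,f)$ is a sum of elements of $J(v,\psi)$. Hence $u$ vanishes on $x$ if $j=0$, and on $1$ if $j=1$. Together with $f$ and $g$, this polynomial spans $v^\perp$. So $u$ is proportional to $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
We may assume that $f_*\in v^\perp$, and we consider $f\in\calr\cap v^\perp$ near $f_*$. The cubics covered by Proposition \ref{prop:horn} or Lemma \ref{lem:easy}(3) contribute only classes $\theta v$ with $0<\theta\le1$, and there are finitely many of these.

If $j=0$, then $f$ is a multiple of $f_{p,q}$ with $(p,q)$ small. For $q>0$, the product of the two large roots is asymptotic to $1/q$. They have the same sign, so Proposition \ref{prop:horn} applies. For $q\le0$, Lemma \ref{lem:easy}(1) and Proposition \ref{prop:basic}(4) show that $J(v,f_{p,q})$ is constant along each radius of $D_\epsilon$. So we only need the compact arc $p^2+q^2=\epsilon^2$, $q\le0$, over which the union is finite.

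If $j=1$, then $f_*$ is constant, and all roots of $f$ are large. Either Proposition \ref{prop:horn} applies, or $f$ is a multiple of $x^2-R^2$ with $R$ large. In the latter case, the finite set $J(v,x^2-R^2)$ does not depend on $R$, by Lemma \ref{lem:easy}(2) and Proposition \ref{prop:basic}(4).

If $j=2$, then $f$ is a cubic with $t_1+t_2+t_3=0$, and $-t_1$ and $t_3$ are large. So Proposition \ref{prop:horn} or Lemma \ref{lem:easy}(3) applies.
\end{proof}

\section{DT/PT wall-crossing}\label{sec:dtpt}

\begin{theorem}\label{thm:global}
Let $v_0>0$ and $\Delta(v)\ge0$. There are real numbers $\xi_1<\dots<\xi_N$ such that, for each $s>0$, the following holds in the region $(\beta-\mu(v))^2+\alpha^2>R^2$, for some $R$.
\begin{enumerate}
\item There are no actual walls to the left of $\Theta_v^-$ or to the right of $\Theta_v^+$. To the left of $\Theta_v^-$ we have $\calm_{\beta,\alpha,s}(v)=\calg(v)$.
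\item Between the branches, $\calm_{\beta,\alpha,s}(v)$ depends only on the signs of the numbers $\xi(\beta,\alpha,s)-\xi_i$. It equals $\calt(v)$ if $\xi(\beta,\alpha,s)>\xi_N$.
\end{enumerate}
If $s>1/3$, there is $\beta_0$ such that, for all $\beta<\beta_0$, the moduli is $\calg(v)$ below $\Theta_v^-$ and $\calt(v)$ above it.
\end{theorem}

\begin{proof}
Translating $x$, $\beta$ and $\xi$ by $\mu(v)$, we may assume that $v_1=0$. Put $b=-\beta$. By \eqref{eq:PQ} and \eqref{eq:f}, the coefficients of $x^3$, $x^2$ and $x$ in $f_{\beta,\alpha,s}$ are
\begin{align*}
A_3&=v_0(b^2-\alpha^2)+2v_2=\pr vQ,\\
A_2&=v_0\big(2b^3+(6s-2)\alpha^2b\big)-6v_3=3b\pr vQ-\pr vP,\\
A_1&=v_0\big((b^2-\alpha^2)^2+6s\alpha^2(b^2+\alpha^2)\big)+O(b^2+\alpha^2).
\end{align*}
The quartic form in $A_1$ is positive definite. So, for large $R$, we have $A_1>0$ and $f_{\beta,\alpha,s}=A_1f_{p,q}$, where $(p,q)=(A_2/A_1,A_3/A_1)$ is as small as we wish. Since $\lambda_{\beta,\alpha,s}(v)=\pr vP/(3\pr vQ)$, we also have
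\begin{equation}\label{eq:xi}
3\,\xi(\beta,\alpha,s)=-\frac pq=(6s-2)b+\frac{6sv_0b^3+2(6s-2)v_2b-6v_3}{-A_3}.
\end{equation}

(1) In both regions $q>0$, so Proposition \ref{prop:horn} applies and there are no actual walls. Each region is connected, so the moduli is constant on it by Proposition \ref{prop:basic}(4). Theorem \ref{thm:theta} identifies it on the left.

(2) Between the branches $q<0$, and we may assume that $(p,q)\in D_\epsilon$. As in the proof of Theorem \ref{thm:cusp}, the semistable objects are constant along the radii of $D_\epsilon$, and finitely many classes $u$ of factors occur on $D_\epsilon$, all with $u_1=0$. If such a class is not proportional to $v$, then the equation $\pr u{f_{p,q}}=0$ defines a line through the origin. Let the $\xi_i$ be the finite values of $-p/(3q)$ on these lines, or a single arbitrary number if there are none. They do not involve $s$. By Proposition \ref{prop:basic}(4), the moduli is constant on each open sector between the lines. By \eqref{eq:xi}, we have $\xi\to+\infty$ when we approach a point of $\Theta_v^-$ with $b\gg0$ from above. So Theorem \ref{thm:theta} identifies the moduli in the sector $\xi>\xi_N$ with $\calt(v)$.

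Finally, above $\Theta_v^-$ and for $b\gg0$, the fraction in \eqref{eq:xi} is positive for every $\alpha$. Hence $3\xi>(6s-2)b$. If $s>1/3$, this exceeds $3\xi_N$ for $b\gg0$.
\end{proof}

\subsection{An example: the bound $s>1/3$ is sharp}\label{sec:example}

Let $X=\PP^3$ and $U=1$, and let $\ell$ be a line. Consider a stable pair $A=\{\calo_X\to\calo_\ell(2)\}$, placed in degrees $-1$ and $0$. Then $A[-1]\in\calt(v)$ for $v=(1,0,-1,-1)$. If $\beta<0$ and $\alpha>|\beta|$, we have an exact sequence
\[ 0\to\calo_\ell(2)\to A\to\calo_X[1]\to0 \]
in $\cala^{\beta,\alpha}$. The first two terms have slopes $1-\beta$ and $\xi-\beta$. By \eqref{eq:xi}, $\xi$ tends to $(2s-\frac23)|\beta|$ as $\alpha\to\infty$, and this limit is at most $0$ if $s\le1/3$. So for every $s\le1/3$ and every $\beta<0$, the object $A$ is unstable for $\alpha\gg0$.

\section{Finiteness of Bridgeland walls}\label{sec:finite}

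Let $\Omega$ be a semialgebraic set of parameters $(\beta,\alpha,s)$, and suppose that the union $J$ of the sets $J(v,f_{\beta,\alpha,s})$ over $\Omega$ is finite. Discard the points where $Z_{\beta,\alpha,s}(v)=0$, and partition the rest according to which elements of $J$ vanish on $f_{\beta,\alpha,s}$. This gives finitely many connected pieces. By Proposition \ref{prop:basic}(4), the semistable objects and their factors are constant on each piece. The class of a subobject of the same phase is a partial sum of classes of factors, so on each piece it lies in one bounded set $C_f\cap(v-C_f)$. Hence there are finitely many actual walls in $\Omega$, and finitely many different moduli. In the next two theorems it therefore suffices to prove that $J$ is finite.

\begin{theorem}\label{thm:finite}
For every class $v$ and every $\epsilon>0$, there are finitely many actual walls for $v$ in the region $\{\alpha\ge\epsilon,\ s\alpha^2\ge\epsilon\}$. If $U_{\kappa_0}$ is admissible and $\kappa>\kappa_0$, then for $U=U_\kappa$ there are finitely many in the whole $(\beta,\alpha,s)$-space.
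\end{theorem}

\begin{proof}
We claim that the finite roots of a nonzero linear combination of the polynomials $P,Q$ in \eqref{eq:PQ} are at least $\min(\alpha,3\alpha\sqrt s)$ apart. This is clear for $Q$. The roots of $P-cQ$ are the solutions of
\[ y-3s\alpha^2\Big(\frac1{y-\alpha}+\frac1{y+\alpha}\Big)=c. \]
By symmetry, consider consecutive solutions $y<\alpha<y'$, and suppose that $d=y'-y\le\alpha$. Subtracting the two equations gives
\[ d=3s\alpha^2\Big(\frac1{y'-\alpha}+\frac1{\alpha-y}-\frac d{(y+\alpha)(y'+\alpha)}\Big)\ge3s\alpha^2\Big(\frac4d-\frac1d\Big), \]
which proves the claim.

Consequently the closure of the set of normalized polynomials $f_{\beta,\alpha,s}$, in the unit sphere of $V$, contains only elements of $\calr$ and polynomials with a multiple root at infinity. Theorem \ref{thm:cusp} and compactness show that $J$ is finite.

The stability condition with parameters $(\beta,\alpha,s)$ for $U_\kappa$ is the one with parameters $(\beta,\alpha',s')$ for $U_{\kappa_0}$, where $\alpha'^2=\alpha^2+2(\kappa-\kappa_0)$ and $s'\alpha'^2=s\alpha^2+\frac23(\kappa-\kappa_0)$. So the second statement follows from the first.
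\end{proof}

\subsection{Fano threefolds}

Let $X$ be a Fano threefold of Picard rank 1, and let $U=1$. Rescaling $H$ only rescales $(\beta,\alpha)$, so we take $H$ to be the ample generator. Write $-K_X=\iota H$ and $d=H^3$. Recall that $X$ is $\PP^3$ or a quadric if $\iota\ge3$, that $d\le5$ if $\iota=2$, and that $d\le22$ if $\iota=1$. By \cite[Proposition 3.2 and its corollary]{Li19}, if $G$ is a tilt stable object of nonzero rank or a torsion-free $\mu$-semistable sheaf, then
\begin{equation}\label{eq:li}
\frac{\Delta(G)}{\ch_0(G)^2}\ge\min\Big\{\operatorname{dist}(\mu(G),\Z)^2,\ \frac3{2\iota d}\Big\}.
\end{equation}
We need a strict form of the main inequality of \cite{Li19}, which we obtain by the method of that paper. Given $(\beta,\alpha)$, write $n_i=\pr G{(x-\beta)^i}$ and $Q=(x-\beta)^2-\alpha^2$.

\begin{lemma}\label{lem:strict}
Let $t\in\R\setminus\Z$. There is $\epsilon>0$ such that, for $|\beta-t|<\epsilon$ and $\alpha<\epsilon$, every $\nu_{\beta,\alpha}$-semistable object $G$ satisfies:
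\begin{enumerate}
\item $\epsilon|n_0|\le n_1+|\pr GQ|$;
\item $n_3\le-\epsilon n_1$ if $\nu_{\beta,\alpha}(G)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Twisting by a line bundle, assume that $0<t<1$. If the slope is finite, then by (T1) it suffices to treat stable $G$. If it is infinite, then $\calh^0(G)$ has dimension at most 1 and $\calh^{-1}(G)$ is zero or $\mu$-semistable of slope $\beta$, and it suffices to treat $\calh^{-1}(G)[1]$. So we may use \eqref{eq:li}.

If (1) failed for every $\epsilon$, we would get a sequence with $\mu(G)\to t$ and $\Delta(G)/\ch_0(G)^2\to0$, contrary to \eqref{eq:li}.

For (2), take a sequence of stable objects of slope $0$, with $(\beta,\alpha)\to(t,0)$. We must show that $\limsup n_3/n_1<0$. By (1) we may assume that $n_0/n_1\to c\in\R$, and then $n_2/n_1=\alpha^2n_0/n_1\to0$. Let $k$ be an integer with $1\le k\le\iota$. The tilt stable objects $\calo_X(k)$ and $\calo_X(k-\iota)[1]$ have positive and negative slope respectively. Hence
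\[ \Hom(\calo_X(k),G)=0,\qquad\Ext^2(\calo_X(k),G)=\Hom(G,\calo_X(k-\iota)[1])^*=0, \]
and so $\chi(G(-k))\le0$. Write the Hilbert polynomial of $X$ as $\chi(\calo_X(z-\iota/2))=\Pi(z)=\frac d6z^3+Az$. Riemann--Roch gives $d\,\chi(G(-k))=\pr G{\Pi(x-k+\iota/2)}$. Expanding at $x=\beta$, we find
\[ \frac d6\limsup\frac{n_3}{n_1}\le-\big(c\,\Pi(z_k)+\Pi'(z_k)\big),\qquad z_k=t-k+\iota/2. \]
It remains to find $k$ with $c\,\Pi(z_k)+\Pi'(z_k)>0$.

For $\iota=2,3,4$, the polynomial $\Pi$ is $\frac d6z^3+(1-\frac d6)z$, $\frac13z(z^2-\frac14)$, $\frac16z(z^2-1)$ respectively. In each case $\Pi(z_1)>0>\Pi(z_\iota)$, and $\Pi'$ is positive at both points. So $k=1$ or $k=\iota$ works.

For $\iota=1$ we have $A=2-d/24>0$ and $z:=z_1=t-1/2$. Suppose that $c\,\Pi(z)+\Pi'(z)\le0$. Then $cz<0$ and
\[ 1/|c|\le\Pi(|z|)/\Pi'(z)<|z|<1/2. \]
The limit slope $t+1/c$ therefore has distance $1/2-|z|+1/|c|>1/|c|$ from $\Z$. As $\Delta/\ch_0^2\to1/c^2$, inequality \eqref{eq:li} gives $1/c^2\ge3/(2d)$. In terms of $\zeta=|z|\sqrt{d/2}$, we obtain
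\[ \zeta>\tfrac{\sqrt3}2,\qquad A<2-\tfrac13\zeta^2,\qquad\tfrac{\sqrt3}2(\zeta^2+A)\le\zeta\big(\tfrac13\zeta^2+A\big). \]
Thus $\frac{\sqrt3}2\zeta^2-\frac13\zeta^3<(2-\frac13\zeta^2)(\zeta-\frac{\sqrt3}2)$. This simplifies to $(\zeta-\sqrt3)^2<0$, which is absurd.
\end{proof}

\begin{theorem}\label{thm:fano}
On a Fano threefold of Picard rank 1, with $U=1$, every class has finitely many actual walls in the whole $(\beta,\alpha,s)$-space.
\end{theorem}

\begin{proof}
We show that $\bigcup_{f\in\calr}J(v,f)$ is finite. By compactness and Theorem \ref{thm:cusp}, it suffices to consider a sequence of $f\in\calr$ in which two roots tend to an irrational number $t$, together with $f$-stable factors $F$ of objects of class $v$, and to bound the classes $[F]$ along a subsequence. Changing the sign of $v$ if necessary, we take $f$ monic. Then $t_2\to t$. Put $y_1=t_1-t_2$ and $y_3=t_3-t_2$. We may assume that each of them either tends to $0$ or stays away from $0$. At least one tends to $0$.

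It is enough to bound $\ch_{\le2}(F)$. Indeed, we can then bound $\ch_3(F)$ by applying \eqref{eq:squeeze} to $(x-t_1)(x-t_2)^2$ if $y_1\to0$, and to $(t_3-x)(x-t_2)^2$ if $y_3\to0$.

Suppose first that $f=(x-\beta)^2-\alpha^2$. By (T2), $F$ is a shift of a skyscraper sheaf, or it is tilt semistable of slope $0$. We have $0\le n_1(F)\le n_1(v)$ by \eqref{eq:squeeze}. Lemma \ref{lem:strict}(1) then bounds $n_0(F)$, and $n_2(F)=\alpha^2n_0(F)$.

Now suppose that $f$ is a cubic. Put $\beta=t_2$, and choose $0<\alpha<\min(|y_1|,y_3)$ with $\alpha^2(t_3-t_1)\to0$. Then $(f,Q)$ is a standard pair, and we may regard $F$ as a semistable object of $\cala^{\beta,\alpha}$. Let $F^{-1},F^0$ be its cohomology objects in $\coh^\beta(X)$, and let $G_i$ run over the $\nu_{\beta,\alpha}$-Harder--Narasimhan factors of both. Then
\begin{equation}\label{eq:sum}
\sum_i|\pr{G_i}Q|=\pr FQ\le\pr vQ.
\end{equation}

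We claim that the slopes of the factors of $F^0$ stay away from $0$ if $y_1\to0$, and that those of $F^{-1}$ do so if $y_3\to0$. Let $G$ be the last factor of $F^0$ in the first case, and the first factor of $F^{-1}$ in the second. Then $G$ is a quotient, or $G[1]$ is a subobject, of $F$. Either way $\pr Gf\ge0$. Suppose that the slope $\nu$ of $G$ tends to $0$ along a subsequence. By Lemma \ref{lem:strict} and (T1), we have $n_0=O(n_1)$ and $n_3\le(-\epsilon+o(1))n_1$ for $G$. Moreover
\[ \pr Gf=n_3-(y_1+y_3)(\alpha^2n_0+2\nu n_1)+y_1y_3n_1. \]
Here $y_1y_3<0$ and $(y_1+y_3)\alpha^2\to0$. In the first case $\nu>0$, so $-(y_1+y_3)\nu\le|y_1\nu|\to0$. In the second case $\nu\le0$, so $-(y_1+y_3)\nu\le|y_3\nu|\to0$. Hence $\pr Gf<0$ eventually, and this contradiction proves the claim.

By the claim and \eqref{eq:sum}, $n_1(F^0)$ is bounded if $y_1\to0$, and $n_1(F^{-1})$ is bounded if $y_3\to0$. Suppose that one of $y_1,y_3$ stays away from $0$, and let $a_i$ be the coefficients of $v$ in $C_f$. The identities $n_2(v)=a_1y_1^2+a_3y_3^2$ and $n_1(v)=a_1y_1+a_3y_3$ bound both $a_1y_1$ and $a_3y_3$. The coefficients of $[F]$ are at most the $a_i$, so $n_1(F)=n_1(F^0)-n_1(F^{-1})$ is bounded.

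In all cases, then, $\sum_in_1(G_i)$ is bounded. Lemma \ref{lem:strict}(1) and \eqref{eq:sum} now bound $n_0(F)$, and hence $\ch_{\le2}(F)$.
\end{proof}

\subsection{Abelian threefolds}

On abelian surfaces, a class fixed by an autoequivalence of infinite order can have infinitely many walls \cite{YY}. In our threefold example the class is not fixed. Instead, infinitely many classes in its orbit have an actual DT/PT wall.

\begin{theorem}\label{thm:abelian}
Let $(X,H)$ be a principally polarized abelian threefold of Picard rank 1, and let $U=1$. For a sufficiently divisible integer $M>0$, let $v$ be the class of positive rank defined by
\[ \pr v{(x-\beta)^3}=M(\beta^2-9\beta+1)(9-2\beta). \]
Then, for every $s>0$, there are infinitely many actual walls for $v$ in the $(\beta,\alpha)$-plane.
\end{theorem}

Choose a finite morphism $\pi:X\to\PP^3$ with $\pi^*\calo(1)=\calo_X(2H)$. The classes pulled back from $\PP^3$ form a sublattice of finite index.

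\begin{lemma}\label{lem:exist}
Let $w$ be a class pulled back from $\PP^3$, of rank at least 2, with $\Delta(w)>8w_0^2$. Then there is a $\mu$-stable sheaf $E$ on $X$ with $\ch_{\le2}(E)=(w_0,w_1,w_2)$ and $\ch_3^{\mu(w)}(E)\ge0$.
\end{lemma}

\begin{proof}
Restrict the corresponding class on $\PP^3$ to a plane. Its normalized discriminant $D=\frac12\mu^2-\ch_2/\ch_0$ equals $\Delta(w)/(8w_0^2)>1$. By Dr\'ezet and Le Potier \cite{DLP}, such a class is the class of a $\mu$-stable vector bundle $B$ on $\PP^2$. Let $F$ be the sheaf on $\PP^3$ associated with the graded module $\big(\bigoplus_iH^0(B(i))\big)\otimes\C[x_3]$. It is reflexive and restricts to $B$ on the plane $x_3=0$, so it is $\mu$-stable.

Choose the integer $k$ with $\eta:=\mu(B)+k+2\in[0,1)$. For $n\gg0$,
\[ \sum_{i\le n}h^0(B(i))=\chi(F(n))=\chi(F(k))+\sum_{k<i\le n}\chi(B(i)). \]
Stability gives $h^2(B(i))=0$ for $i>k$, so $\chi(F(k))\ge0$. By Riemann--Roch on $\PP^3$,
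\[ \chi(F(k))=\ch_3^{\mu(F)}(F)-\ch_0(F)\Big(\eta D+\frac{\eta-\eta^3}6\Big). \]
Hence $\ch_3^{\mu(F)}(F)\ge0$, and $E=\pi^*F$ has the required invariants.

The sheaf $E$ is reflexive and $\mu$-polystable \cite[Section 3.2]{HL}. By \cite[Theorem 6.3.55]{Laz}, the sheaf $\pi_*\calo_X$ is the direct sum of $\calo$ and a subsheaf of some $\calo(-1)^{\oplus m}$. Therefore $\Hom(E,E)=\Hom(F,F\otimes\pi_*\calo_X)=\C$, and $E$ is $\mu$-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Let $\Phi$ be the Fourier--Mukai transform given by the Poincar\'e bundle \cite{Muk}, followed by the twist by $\calo_X(9H)$. It acts on classes by $\delta_a\mapsto a^3\delta_{9-1/a}$. On the cubics $\beta\mapsto\pr w{(x-\beta)^3}$, it therefore acts factor by factor through the linear map $a-\beta\mapsto a(9-\beta)-1$.

Let $t>1$ and $t^{-1}$ be the roots of $\beta^2-9\beta+1$. Then $t-\beta$ and $t^{-1}-\beta$ are eigenvectors of this map, with eigenvalues $t$ and $t^{-1}$. So $w^{(n)}=\Phi^n(v)$ corresponds to
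\[ M(t-\beta)(t^{-1}-\beta)\big(t^n(t-\beta)+t^{-n}(t^{-1}-\beta)\big). \]
After division by $w_0^{(n)}=M(t^n+t^{-n})$, this tends to $(t-\beta)^2(t^{-1}-\beta)$. With $a=(t-t^{-1})/3$, it follows that
\[ \frac{\Delta(w^{(n)})}{(w_0^{(n)})^2}\to a^2=\frac{77}9>8,\qquad\frac{6\ch_3^{\mu(w^{(n)})}(w^{(n)})}{w^{(n)}_0}\to-2a^3<0. \]
As $M$ is sufficiently divisible, every $w^{(n)}$ is pulled back from $\PP^3$. For $n\gg0$, Lemma \ref{lem:exist} thus gives a $\mu$-stable sheaf $E_n$ and an integer $l_n>0$ such that $A_n=E_n\oplus\calo_o^{\oplus l_n}[-1]$ has class $w^{(n)}$, where $o\in X$ is a point. By (T2) and (T3), $A_n$ is semistable on $\Theta^-_{w^{(n)}}$ beyond the last tilt wall.

The stability conditions $\sigma_{f,g}$, with their even shifts, form a connected component of the space of numerical stability conditions on $X$ \cite{BMS}, and this space is connected \cite{FLZ}. Hence $\Phi$ permutes them. So the object $\Phi^{-n}(A_n)$, of class $v$, is $f_n$-semistable for some $f_n\in\calr$.

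For a given $s>0$, every element of $\calr$ lies in the span of a pair \eqref{eq:PQ}. This is clear for quadratics. For cubics, observe that the ratio $(t_3-t_2)/(t_2-t_1)$ formed from the roots of $P-cQ$ takes every positive value as $c$ varies, and that changing $(\beta,\alpha)$ moves the roots by an arbitrary increasing affine map. Consequently $\Phi^{-n}(A_n)$ is $\sigma_{\beta,\alpha,s}$-semistable at some point $(\beta,\alpha)$.

Its summand $\Phi^{-n}(\calo_o)[-1]$ has class proportional to $\delta_{a_n}$, where $a_1=0$ and $a_{n+1}=1/(9-a_n)$. The numerical wall $f_{\beta,\alpha,s}(a_n)=0$ is therefore actual at that point. The numbers $a_n$ are distinct, and $f_{\beta,\alpha,s}$ has at most three roots at any point where semistable objects of class $v$ exist. So infinitely many of these walls are distinct.
\end{proof}

\end{document}
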